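\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\spec}{\alpha_{\mathrm{spec}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\aN}{\lfloor\alpha N\rfloor}
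\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Committee symmetry]{Committee symmetry in Bayes-optimal learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The committee machine is a two-layer neural network that outputs the majority vote of $K$ perceptrons.
When it is learned from random examples, the replica method describes the best possible student through an optimization over $K\times K$ overlap matrices.
Since the work of Schwarze and Hertz (1993), this non-convex problem has been analyzed under an assumption called committee symmetry: the optimal matrix takes one value on its diagonal and one value off its diagonal.

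We prove that this assumption is correct at every sample ratio and for every odd $K$.
This gives two-parameter formulas for the limiting mutual information and, outside a countable set of ratios, for the optimal prediction error.
It also shows that all hidden units specialize at a single threshold.
We identify the large-$K$ asymptotics of this threshold and prove that the transition is discontinuous when $K$ is large.

These results come from a theorem on Gaussian multi-index models with finitely many labels.
Although the positive-semidefinite order is not a lattice, the optimizers of the replica potential always have a greatest element in this order.
That element is fixed by every symmetry of the model, and it determines the limiting predictive distribution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}\label{sec:model}
The committee machine is a standard model of learning with a hidden layer \cite{SH93,Sch93,EV01,AMB}.
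Fix an odd integer $K\ge3$.
A teacher holds a matrix $W\in\R^{N\times K}$ with independent standard normal entries, whose columns $W_1,\dots,W_K$ are the hidden units.
Given independent inputs $x_1,x_2,\ldots\sim\NN(0,\Id_N)$, the teacher produces the labels
\begin{equation}\label{eq:committee}
y_\mu=\sgn\Big(\sum_{k=1}^K\sgn(W_k^\sT x_\mu)\Big).
\end{equation}
A student knows this rule and observes $\DD_M=(x_\mu,y_\mu)_{\mu\le M}$, where $M=\aN$ and $N\to\infty$.
We are interested in the information acquired by the student, and in the least probability of mislabeling a new input:
\[
\sF_N(M)\coloneqq\frac1N I(W;\DD_M),\qquad
\mathsf{err}_N(M)\coloneqq\inf_{\hat y}\P\big(\hat y(\DD_M,x_{M+1})\neq y_{M+1}\big).
\]
Throughout, $I$ and $H$ denote mutual information and entropy in nats.

For a single perceptron, the limits of both quantities are determined by a scalar overlap \cite{BKMMZ}.
With $K$ hidden units, the overlap is a $K\times K$ matrix.
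The rule \eqref{eq:committee} treats all units alike, but this alone does not force the student to learn them equally well.
One can imagine a phase in which a few units have been resolved while the others remain indistinguishable.
We will show that no such phase exists.

\subsection{Limiting information and prediction error}\label{sec:results}
Write $\preceq$ for the positive-semidefinite order.
Given $0\preceq q\preceq\Id_K$, let $V\sim\NN(0,q)$ and $V'\sim\NN(0,\Id_K-q)$ be independent, and set $S=V+V'$ and $y=\sgn(\sum_k\sgn S_k)$.
One should think of $S$ as the fields of the teacher on a new input, and of $V$ as the part known to the student.
Define
\[
\HH(q)\coloneqq H(y\mid V),\qquad
\mathsf{err}(q)\coloneqq\tfrac12\big(1-\E\big|\E[y\mid V]\big|\big),\qquad
j(t)\coloneqq-\tfrac12\log(1-t)-\tfrac t2,
\]
with $j(1)=\infty$.
The replica potential is
\begin{equation}\label{eq:potential_committee}
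\PP_\alpha(q)\coloneqq\tr j(q)+\alpha\HH(q).
\end{equation}
With $\Pi=K^{-1}\bone\bone^\sT$, the matrices invariant under relabeling of the hidden units are
\[
q(a,b)\coloneqq a\Pi+b(\Id_K-\Pi),\qquad a,b\in[0,1].
\]
Here $a$ measures knowledge of the average of the units, and $b$ measures knowledge of their differences.
We abbreviate $\HH(a,b)=\HH(q(a,b))$ and $\PP_\alpha(a,b)=\PP_\alpha(q(a,b))$.

The physics literature \cite{SH93,Sch93}, \cite[Ch.~12]{EV01} contains two predictions, which in our notation read as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{pred_a} \emph{Committee symmetry.} The potential is minimized at a matrix of the form $q(a,b)$.
\item\label{pred_b} \emph{Specialization.} There is a threshold below which $b=0$ and above which $b>0$. For large $K$, the threshold is proportional to $K$ and the transition is discontinuous.
\end{enumerate}
Prediction~\ref{pred_b} is derived by assuming prediction~\ref{pred_a}, as is the more recent large-$K$ analysis of Aubin, Maillard, Barbier, Krzakala, Macris, and Zdeborov\'a \cite{AMB}.
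Our first theorem proves~\ref{pred_a}.

\begin{theorem}\label{thm:committee}
For every $\alpha>0$, the minimizers of $\PP_\alpha$ over $\{0\preceq q\preceq\Id_K\}$ have a greatest element, and this element has the form $q(a_\alpha,b_\alpha)$.
Furthermore,
\[
\lim_{N\to\infty}\sF_N(\aN)=\min_{a,b\in[0,1)}\big[j(a)+(K-1)j(b)+\alpha\HH(a,b)\big].
\]
For all but countably many $\alpha$, there is no other minimizer, and
\[
\lim_{N\to\infty}\mathsf{err}_N(\aN)=\mathsf{err}\big(q(a_\alpha,b_\alpha)\big).
\]
\end{theorem}

The number of variables thus drops from $K(K+1)/2$ to two.
Averaging a minimizer over permutations does not prove this, because $\PP_\alpha$ need not be convex.
Indeed, the jump in prediction~\ref{pred_b} arises from a competition between separated local minima.

To state our result on that prediction, let $(B_t)$ be a standard Brownian motion, and define
\begin{equation}\label{eq:h_gamma}
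\sh(t)\coloneqq H(\sgn B_1\mid B_t),\qquad
\gamma(a,b)\coloneqq\frac2\pi\big(a-b+\arcsin b\big).
\end{equation}

\begin{theorem}\label{thm:spec}
For each odd $K\ge3$, there is $\spec(K)\in[\frac{K-1}4,\infty)$ such that $b_\alpha=0$ for $\alpha<\spec(K)$ and $b_\alpha>0$ for $\alpha>\spec(K)$.
Moreover,
\begin{equation}\label{eq:theta}
\lim_{K\to\infty}\frac{\spec(K)}K=\theta_\star\coloneqq\inf_{0<b<1}\frac{j(b)}{\sh(2/\pi)-\sh(\gamma(1,b))}.
\end{equation}
Finally, there is $b_0>0$ such that for all large $K$, the function $\alpha\mapsto b_\alpha$ jumps by at least $b_0$ at $\spec(K)$.
\end{theorem}

The numerical value reported in \cite{AMB} for the limit in \eqref{eq:theta} is approximately $7.65$.
We do not give a rigorous numerical evaluation.

\subsection{Multi-index models with general symmetry}\label{sec:general}
The proof of Theorem~\ref{thm:committee} does not depend on the particular form of \eqref{eq:committee}.
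It also passes through smoothed versions of that rule, so we now allow a general teacher.
Let $K\ge1$ be arbitrary, and assume the following.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} The rows of $W$ are independent copies of a random vector $w\in\R^K$ such that $\E\|w\|^4<\infty$ and $\rho\coloneqq\E[ww^\sT]$ is positive-definite.
\item\label{A2} The labels belong to a finite set $\YY$. Given $W$ and the Gaussian inputs, they are independent with $y_\mu\sim p(\,\cdot\mid N^{-1/2}W^\sT x_\mu)$, where $p$ is a Borel probability kernel from $\R^K$ to $\YY$.
\end{enumerate}
We call $p$ the \emph{channel}.
Examples include committee machines with binary weights or with an even number of units, parity machines, multi-class perceptrons, and deep classifiers of fixed width whose first layer is unknown.

Let $\Gamma$ be the cone of positive-semidefinite $K\times K$ matrices, and let $\Gamma_\rho=\{q\in\Gamma:q\preceq\rho\}$.
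We write $\ip AB=\tr(A^\sT B)$ and $\|\cdot\|$ for the associated norm.
For $h\in\Gamma$, we offer the student the \emph{side information}
\[
U_h\coloneqq Wh^{1/2}+Z,
\]
where $Z$ is an independent matrix of standard normal variables.
One row of $U_h$ carries the information $\II(h)\coloneqq I(w;h^{1/2}w+z)$, where $z\sim\NN(0,\Id_K)$.
The free energy and the overlap matrix are
\begin{align}
\sF_N(M,h)&\coloneqq\II(h)+\frac1NH(y_1,\dots,y_M\mid x_1,\dots,x_M,U_h),\label{eq:FN}\\
Q_N(M,h)&\coloneqq\frac1N\E\big[\E[W\mid\DD_M,U_h]^\sT\,\E[W\mid\DD_M,U_h]\big]\in\Gamma_\rho.\label{eq:QN}
\end{align}
Note that $N\sF_N(M,h)=I(W;\DD_M,U_h)+MH(y_1\mid W,x_1)$.
For the committee machine, we therefore have $\sF_N(M,0)=\sF_N(M)$.

For $q\in\Gamma_\rho$, let $V\sim\NN(0,q)$ and $V'\sim\NN(0,\rho-q)$ be independent, and let $y\sim p(\,\cdot\mid V+V')$.
Denote by $\pi(q)$ the conditional law of $y$ given $V$, which is a random probability vector on $\YY$.
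Set
\begin{equation}\label{eq:potential}
\begin{gathered}
\HH(q)\coloneqq H(y\mid V),\qquad
\JJ(q)\coloneqq\sup_{r\in\Gamma}\Big[\II(r)-\tfrac12\ip r{\rho-q}\Big],\\
\PP_\alpha(q)\coloneqq\JJ(q)+\alpha\HH(q).
\end{gathered}
\end{equation}
The function $\JJ$ is nondecreasing and lower semicontinuous, with $\JJ(0)=0$.
The function $\HH$ is nonincreasing and continuous (Lemma~\ref{lem:channel}).
Hence the minimum below is attained.

\begin{theorem}\label{thm:formula}
Assume \ref{A1} and \ref{A2}.
Locally uniformly in $(\alpha,h)\in[0,\infty)\times\Gamma$,
\begin{equation}\label{eq:formula}
\lim_{N\to\infty}\sF_N(\aN,h)=\sF(\alpha,h)\coloneqq\min_{q\in\Gamma_\rho}\Big[\PP_\alpha(q)+\tfrac12\ip h{\rho-q}\Big].
\end{equation}
\end{theorem}

\begin{remark}\label{rmk:AMB}
A matrix formula of this kind was obtained in \cite{AMB} for $h=0$, under an unproved technical assumption.
A footnote there indicates that later interpolation methods, such as \cite{BR20}, can remove that assumption.
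We regard Theorem~\ref{thm:formula} as an auxiliary result, and prove it because we need this particular version.
In \cite{AMB} the roles of $q$ and $r$ in the optimization are exchanged.
The two forms are related by convex duality when $\HH$ is concave, but concavity can fail once $K\ge2$.
For $y=\sgn(S_1S_2)$ and $\rho=\Id_2$, the function $\HH$ equals $\log2$ at $\mathrm{diag}(1,0)$ and at $\mathrm{diag}(0,1)$, and is smaller at their midpoint.
\end{remark}

\begin{definition}\label{def:symmetry}
An invertible matrix $g\in\R^{K\times K}$ is a \emph{symmetry} of the model if $gw$ has the same law as $w$, and there is a permutation $\tau$ of $\YY$ such that $p(\tau(y)\mid gs)=p(y\mid s)$ for all $y$ and almost all $s$.
\end{definition}

Let $\pi_N(M,h)$ be the conditional law of $y_{M+1}$ given $(\DD_M,U_h,x_{M+1})$.
We can now state the main theorem of the paper.

\begin{theorem}\label{thm:main}
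Assume \ref{A1} and \ref{A2}, and let $\alpha>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main_a} The potential $\PP_\alpha$ has a minimizer $q_\alpha$ such that $q\preceq q_\alpha$ for every minimizer $q$. The map $\alpha\mapsto q_\alpha$ is nondecreasing and right-continuous.
\item\label{main_b} We have $gq_\alpha g^\sT=q_\alpha$ for every symmetry $g$. In particular, the minimum defining $\sF(\alpha,0)$ may be restricted to matrices fixed by all symmetries.
\item\label{main_c} The matrix $q_\alpha$ is the overlap under vanishing side information:
\[
\lim_{\eps\searrow0}\limsup_{N\to\infty}\big\|Q_N(\aN,\eps\Id_K)-q_\alpha\big\|=0.
\]
\item\label{main_d} If the concave function $\sF(\cdot,0)$ is differentiable at $\alpha$, then $\pi_N(\aN,0)$ converges in distribution to $\pi(q_\alpha)$.
\end{enumerate}
\end{theorem}

Some side information is needed in part~\ref{main_c}, since otherwise the student cannot know how the hidden units are numbered.
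Part~\ref{main_d} concerns the original problem, with no side information.
For the committee machine, $v^\sT q_\alpha v=b_\alpha\|v\|^2$ whenever $v\perp\bone$.
So all differences between hidden units become learnable at the same value of $\alpha$.

\begin{remark}
One cannot ask for every minimizer to be symmetric at every $\alpha$.
Suppose a model with $K=1$ and a symmetric prior has minimizers $t_1\ne t_2$ at a point of phase coexistence.
Take two independent teachers from this model, and report both of their labels.
Then $\mathrm{diag}(t_1,t_2)$ is a minimizer that is not invariant under exchanging the teachers.
\end{remark}

\subsection{Related literature}
Symmetric choices of the overlap matrix are also customary in low-rank estimation \cite{LKZ17}, where they have been justified in particular cases.
Barbier, Ko, and Rahman \cite{BKR} reduce the formula for matrix factorization to a scalar one when the signal has i.i.d.\ entries, and Morsi and Rahman \cite{MR} treat tensors of even order under hypotheses on the prior.
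Yang, Wee, and Fan \cite{YWF} give a complete analysis of the potential for $\mathrm{SO}(2)$ synchronization.
None of these results covers a nonlinear channel such as \eqref{eq:committee}.

Deducing symmetry from an ordering of overlap matrices is a technique of Bates and Sohn \cite{BS}, who applied it to the Potts spin glass.
There the ordering comes from Panchenko's synchronization theorem \cite{Pan18}.
Here it comes from the monotonicity of the overlap matrix under additional observations, a property emphasized in \cite{RPD,RMV}.
On a lattice, the existence of a greatest minimizer for a submodular function is a classical result of Topkis \cite{Top}.
His argument uses joins and meets, which are not available in $\Gamma$.

Our proof of Theorem~\ref{thm:formula} belongs to the Hamilton--Jacobi approach of Mourrat \cite{Mou20}, which was applied to generalized linear models by Chen and Xia \cite{CX}.
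Its last step is a form of the convex selection principle of Chen, Mourrat, and Xia \cite{CMX}.
That principle requires joint concavity of the free energy, which we establish only after taking the limit.
The method of adding one sample and applying a conditional central limit theorem appears in work of Reeves and Pfister \cite{RP}.
Concentration of overlap matrices under side information was studied by Barbier \cite{Bar21}.

\subsection{Organization of the paper}
Section~\ref{sec:overview} gives the ordering argument and deduces Theorems~\ref{thm:main} and~\ref{thm:committee} from two inputs, Theorem~\ref{thm:formula} and Proposition~\ref{prop:predict}.
After some preliminaries in Section~\ref{sec:prelim}, we prove the proposition in Section~\ref{sec:predict} and the variational formula in Section~\ref{sec:formula}.
Section~\ref{sec:spec} returns to the committee machine and proves Theorem~\ref{thm:spec}.

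\section{Proof overview}\label{sec:overview}
Assumptions \ref{A1} and \ref{A2} are in force from now on.
The plan is to perturb the model by $h=\eps\Id_K$.
This perturbation gives the student more information in every direction, so the resulting overlap should dominate every minimizer of the unperturbed problem.
Sending $\eps$ to zero then produces the greatest minimizer.

\subsection{Side information and ordered minimizers}
By the chain rule,
\begin{equation}\label{eq:chain}
N\sF_N(M,h)=N\sF_N(M,0)+I(W;U_h\mid\DD_M).
\end{equation}
The last term is the information in a Gaussian channel with signal-to-noise matrix $\Id_N\otimes h$, whose input has the posterior law of $W$.
The standard derivative formulas for such channels take the following form.

\begin{theorem}[\cite{GSV,PP,RPD}]\label{thm:gaussian}
The function $h\mapsto\sF_N(M,h)$ is concave and continuously differentiable on $\Gamma$, with
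\begin{equation}\label{eq:gradient}
\nabla_h\sF_N(M,h)=\tfrac12\big(\rho-Q_N(M,h)\big).
\end{equation}
If $C_h$ denotes the $NK\times NK$ conditional covariance matrix of $W$ given $(\DD_M,U_h)$, then
\begin{equation}\label{eq:hessian}
\frac{\dd}{\dd\eps}\tr Q_N(M,h+\eps\Id_K)=\frac1N\E\|C_{h+\eps\Id_K}\|^2,\qquad\eps>0.
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:monotone}
If $M\le M'$ and $h\preceq h'$, then $Q_N(M,h)\preceq Q_N(M',h')$.
Moreover, for every $\Delta\in\Gamma$,
\begin{equation}\label{eq:fourpoint}
\sF_N(M,h+\Delta)-\sF_N(M,h)\ge\sF_N(M',h'+\Delta)-\sF_N(M',h').
\end{equation}
\end{lemma}

\begin{proof}
Observing $U_{h'}$ is statistically equivalent to observing $U_h$ and $U_{h'-h}$ with independent noises.
The two posterior means in \eqref{eq:QN} can thus be taken with respect to nested $\sigma$-algebras.
Conditional Jensen's inequality, applied to $Wv$ for each $v\in\R^K$, gives the first claim.
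Integrating \eqref{eq:gradient} in the direction $\Delta$ gives the second.
\end{proof}

Let $\mathcal M(\alpha,h)$ denote the set of minimizers in \eqref{eq:formula}.
The next lemma transfers monotonicity from the finite model to these sets.
It relies on Theorem~\ref{thm:formula} and is not used in the proof of that theorem.

\begin{lemma}\label{lem:order}
Suppose that $\alpha\le\alpha'$ and that $h'-h$ is positive-definite.
Then $q\preceq q'$ for all $q\in\mathcal M(\alpha,h)$ and $q'\in\mathcal M(\alpha',h')$.
\end{lemma}

\begin{proof}
Given $v\in\R^K$, choose $\delta>0$ so small that $\Delta=\delta vv^\sT$ satisfies $h\preceq h'-\Delta$.
Then
\begin{align*}
\tfrac12\ip\Delta{\rho-q}&\ge\sF(\alpha,h+\Delta)-\sF(\alpha,h)\\
&\ge\sF(\alpha',h')-\sF(\alpha',h'-\Delta)\ge\tfrac12\ip\Delta{\rho-q'}.
\end{align*}
The first inequality comes from using $q$ as a competitor at $(\alpha,h+\Delta)$, and the third from using $q'$ at $(\alpha',h'-\Delta)$.
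The second is the limit of \eqref{eq:fourpoint}.
We conclude that $v^\sT qv\le v^\sT q'v$.
\end{proof}

\subsection{Adding one sample}
Write $\Ent$ for the entropy of a probability vector.
The effect of one more sample on the free energy is
\begin{equation}\label{eq:increment}
\sD_N(M,h)\coloneqq N\big[\sF_N(M+1,h)-\sF_N(M,h)\big]=\E\Ent\big(\pi_N(M,h)\big)\in[0,\log|\YY|].
\end{equation}
By \eqref{eq:gradient}, \eqref{eq:increment}, and the Arzel\`a--Ascoli theorem, every subsequence of the functions $(\alpha,h)\mapsto\sF_N(\aN,h)$ has a further subsequence converging locally uniformly to a Lipschitz function.

\begin{lemma}\label{lem:increment}
Let $F$ be such a subsequential limit, and suppose $F(\cdot,h)$ is differentiable at $\alpha>0$.
If $h_N\to h$, then $\sD_N(\aN,h_N)\to\partial_\alpha F(\alpha,h)$ along the same subsequence.
\end{lemma}

\begin{proof}
Since the samples are exchangeable and conditioning reduces entropy, $\sD_N$ is nonincreasing in $M$.
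So for $0<t<\alpha$, every limit point of $\sD_N(\aN,h_N)$ lies between $t^{-1}[F(\alpha+t,h)-F(\alpha,h)]$ and $t^{-1}[F(\alpha,h)-F(\alpha-t,h)]$.
Now let $t\searrow0$.
\end{proof}

The following proposition, proved in Section~\ref{sec:predict}, identifies the predictive distribution at points of differentiability in $h$.

\begin{proposition}\label{prop:predict}
Let $\alpha\ge0$.
Suppose that along a subsequence, $\sF_N(\aN,\cdot)$ converges pointwise to a function that is differentiable at a positive-definite matrix $h$.
Write the gradient there as $\frac12(\rho-q)$.
Then $q\in\Gamma_\rho$, and there are $h_N\to h$ such that $\pi_N(\aN,h_N)$ converges in distribution to $\pi(q)$ along the same subsequence.
\end{proposition}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $\eps>0$, choose $q^\eps\in\mathcal M(\alpha,\eps\Id_K)$.
By Lemma~\ref{lem:order}, the map $\eps\mapsto q^\eps$ is nondecreasing, so $q_\alpha\coloneqq\lim_{\eps\searrow0}q^\eps$ exists.
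It belongs to $\mathcal M(\alpha,0)$ because $\PP_\alpha$ is lower semicontinuous and $\sF$ is continuous.
The same lemma shows that $q\preceq q^\eps$, and hence $q\preceq q_\alpha$, for all $q\in\mathcal M(\alpha',0)$ with $\alpha'\le\alpha$.
Thus $q_\alpha$ is the greatest minimizer and is nondecreasing in $\alpha$.
Its right limit at $\alpha$ is a minimizer of $\PP_\alpha$ that dominates $q_\alpha$, and so equals $q_\alpha$.
This proves~\ref{main_a}.

Let $g$ be a symmetry.
Then $g\rho g^\sT=\rho$, and $\II(g^\sT rg)=\II(r)$ for all $r\in\Gamma$.
It follows that $\JJ(gqg^\sT)=\JJ(q)$.
Replacing $(V,V')$ by $(gV,gV')$ shows that $\HH(gqg^\sT)=\HH(q)$.
Therefore $q\mapsto gqg^\sT$ is an order-preserving bijection of $\mathcal M(\alpha,0)$, and it must fix the greatest element.
This proves~\ref{main_b}.

Call $\eps>0$ \emph{good} if it is a continuity point of $\eps\mapsto q^\eps$.
All but countably many $\eps$ are good.
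By Lemma~\ref{lem:order}, each element of $\mathcal M(\alpha,\eps\Id_K)$ lies between $q^{\eps'}$ and $q^{\eps''}$ whenever $\eps'<\eps<\eps''$.
So for good $\eps$, the only minimizer at $h=\eps\Id_K$ is $q^\eps$.
For any $h'\in\Gamma$ and $q'\in\mathcal M(\alpha,h')$, we have
\[
\tfrac12\ip{h'-h}{\rho-q'}\le\sF(\alpha,h')-\sF(\alpha,h)\le\tfrac12\ip{h'-h}{\rho-q^\eps}.
\]
Uniqueness and compactness force $q'\to q^\eps$ as $h'\to h$.
Hence $\sF(\alpha,\cdot)$ is differentiable at $h$, in all matrix directions, with gradient $\frac12(\rho-q^\eps)$.
Gradients of concave functions converge at points where the limit is differentiable \cite[Thm.~24.5]{Roc}, so $Q_N(\aN,\eps\Id_K)\to q^\eps$ for good $\eps$.
For any other $\eps$, Lemma~\ref{lem:monotone} bounds the overlap by its values at good points on either side.
This proves~\ref{main_c}.

Finally, suppose $\sF(\cdot,0)$ is differentiable at $\alpha$.
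For each $q\in\mathcal M(\alpha,0)$, the affine function $\alpha'\mapsto\PP_{\alpha'}(q)$ touches $\sF(\cdot,0)$ from above at $\alpha$.
Consequently,
\begin{equation}\label{eq:slope}
\partial_\alpha\sF(\alpha,0)=\HH(q)\quad\text{for every $q\in\mathcal M(\alpha,0)$}.
\end{equation}
Set $M=\aN$.
Lemma~\ref{lem:increment} gives $\sD_N(M,0)\to\HH(q_\alpha)$.
For good $\eps$, Proposition~\ref{prop:predict} provides $h_N\to\eps\Id_K$ such that $\pi_N(M,h_N)$ converges in distribution to $\pi(q^\eps)$.
In particular, $\sD_N(M,h_N)\to\HH(q^\eps)$.
By Pinsker's inequality,
\begin{align*}
\E\|\pi_N(M,h_N)-\pi_N(M,0)\|_1^2&\le2I(y_{M+1};U_{h_N}\mid\DD_M,x_{M+1})\\
&=2\big[\sD_N(M,0)-\sD_N(M,h_N)\big]\to2\big[\HH(q_\alpha)-\HH(q^\eps)\big].
\end{align*}
Both $\HH(q)$ and the law of $\pi(q)$ are continuous in $q$, by Lemma~\ref{lem:channel}.
Sending $\eps\searrow0$ through good values proves~\ref{main_d}.
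\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:committee}]
For Gaussian weights, $\II(r)=\frac12\log\det(\Id_K+r)$.
If $\Id_K-q$ is invertible, the supremum in \eqref{eq:potential} is attained at $r=(\Id_K-q)^{-1}-\Id_K$, and otherwise it is infinite.
Thus $\JJ(q)=\tr j(q)$, and \eqref{eq:potential} agrees with \eqref{eq:potential_committee}.
Every permutation matrix is a symmetry, so $q_\alpha=q(a_\alpha,b_\alpha)$ by Theorem~\ref{thm:main}.
The limit of the mutual information now follows from Theorem~\ref{thm:formula}.

The concave function $\sF(\cdot,0)$ is differentiable outside a countable set.
At a point of differentiability, \eqref{eq:slope} shows that every minimizer $q$ has $\HH(q)=\HH(q_\alpha)$, and hence $\tr j(q)=\tr j(q_\alpha)$.
Since $q\preceq q_\alpha$ and $j$ is strictly increasing, the two matrices have the same eigenvalues.
Then $\tr(q_\alpha-q)=0$, so $q=q_\alpha$.
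The optimal error is $1-\E\max_y\pi_N(M,0)(y)$, and its limit is given by Theorem~\ref{thm:main}\ref{main_d}.
\end{proof}

\section{Channel preliminaries}\label{sec:prelim}
Call a channel \emph{regular} if each $p(y\mid\cdot)$ is bounded away from zero and has bounded derivatives of all orders.
Given any channel $p$ and $\eta\in(0,1/2)$, there is a regular channel $\tilde p$ such that
\begin{equation}\label{eq:approx}
\E\|p(\,\cdot\mid S)-\tilde p(\,\cdot\mid S)\|_1<\eta,\qquad S\sim\NN(0,\rho).
\end{equation}
To obtain $\tilde p$, convolve $p$ with a narrow Gaussian density and mix the result with a small multiple of the uniform law on $\YY$.

Given $W$, the vector $N^{-1/2}W^\sT x_\mu$ has law $\NN(0,W^\sT W/N)$.
Since $\rho$ is positive-definite, its unconditional law converges to $\NN(0,\rho)$ in total variation.
So for large $N$, inequality \eqref{eq:approx} also holds with this vector in place of $S$.
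We can then couple the labels produced by the two channels so that $\P(y_\mu\ne\tilde y_\mu)\le\eta$.
Fano's inequality gives
\begin{equation}\label{eq:fano}
H(y_\mu\mid\tilde y_\mu)\vee H(\tilde y_\mu\mid y_\mu)\le\omega(\eta)\coloneqq\Ent(\eta,1-\eta)+\eta\log|\YY|.
\end{equation}
The same coupling applies to the label in the definition of $\HH$.
Using tildes for objects defined from $\tilde p$, we find that for large $N$ and all $M$, $h$, $q$,
\begin{equation}\label{eq:stability}
\begin{gathered}
|\sF_N(M,h)-\tilde\sF_N(M,h)|\le\frac MN\omega(\eta),\\
|\HH(q)-\tilde\HH(q)|\le\omega(\eta),\qquad
\E\|\pi(q)-\tilde\pi(q)\|_1\le\eta.
\end{gathered}
\end{equation}
Below we write $p_q(y\mid v)=\E\,p(y\mid v+V')$ with $V'\sim\NN(0,\rho-q)$, so that $\pi(q)=p_q(\,\cdot\mid V)$.

\begin{lemma}\label{lem:channel}
The law of $\pi(q)$ is weakly continuous in $q\in\Gamma_\rho$, and $\HH$ is continuous and nonincreasing.
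If $p$ is regular, then $\HH$ extends to a $C^1$ function with bounded gradient on the space of symmetric matrices.
\end{lemma}

\begin{proof}
For regular $p$, continuity follows by writing $V=q^{1/2}z$ and $V'=(\rho-q)^{1/2}z'$ with fixed standard normal vectors $z,z'$.
The general case follows from \eqref{eq:stability}.
Monotonicity is the data processing inequality.

Let $p$ be regular, let $q$ lie in the interior of $\Gamma_\rho$, and let $u=p_q(y\mid v)$.
The derivative of $u$ with respect to $q$ in the direction $\Delta$ is $-\frac12\ip\Delta{\nabla_v^2u}$.
Differentiating the law of $V$ instead applies the operator $\frac12\ip\Delta{\nabla_v^2}$ to the integrand.
In $\HH(q)=-\sum_y\E[u\log u]$, the terms containing $\nabla_v^2u$ cancel, leaving
\[
\nabla\HH(q)=-\frac12\sum_{y\in\YY}\E\bigg[\frac{\nabla p_q(y\mid V)\,\nabla p_q(y\mid V)^\sT}{p_q(y\mid V)}\bigg].
\]
The right-hand side is continuous on the compact convex set $\Gamma_\rho$.
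Whitney's extension theorem, followed by a smooth cutoff, completes the proof.
\end{proof}

\section{Concentration and the predictive distribution}\label{sec:predict}
Here we prove Proposition~\ref{prop:predict}.
We first show that the log-likelihood of the observations concentrates.
Let $A_N$ be a bounded sequence of $K\times K'$ matrices, with $K'$ fixed, and let $U=WA_N+Z$ with standard Gaussian noise $Z$.
With $M=\aN$, define $\Lambda_N$ to be minus the logarithm of the conditional density of $(y_1,\dots,y_M,U)$ given the inputs, evaluated at the observations.

\begin{lemma}\label{lem:concentration}
We have $\E|\Lambda_N-\E\Lambda_N|=o(N)$.
\end{lemma}

\begin{proof}
First suppose $p$ is regular, and let $C$ denote constants not depending on $N$.
Up to a deterministic additive constant, $\Lambda_N=-\log\int e^{-\mathcal E(X)}\,\P(W\in\dd X)$, where
\[
\mathcal E(X)=\tfrac12\|U-XA_N\|^2-\sum_{\mu\le M}\log p\big(y_\mu\mid N^{-1/2}X^\sT x_\mu\big).
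\]
Changing one sample changes $\Lambda_N$ by at most $C$.
The samples are independent given $(W,U)$, so the Efron--Stein inequality yields $\Var(\Lambda_N\mid W,U)\le CN$.
It remains to control $G(W,U)\coloneqq\E[\Lambda_N\mid W,U]$.

If $W$ is replaced by $W'$ while $U$ is held fixed, only the law of the labels changes.
Since $p$ is Lipschitz, each label can be coupled so that it changes with probability at most $CN^{-1/2}\|W-W'\|$.
Thus $G$ changes by at most $C\sqrt N\|W-W'\|$.
Next, $\nabla_U\Lambda_N$ is the posterior mean of $U-XA_N$.
We have $\frac12\|U-XA_N\|^2\le\mathcal E(X)$, and tilting by $e^{-\mathcal E}$ can only decrease the mean of $\mathcal E$.
The prior mean of $\mathcal E$ is at most $C(N+\|U\|^2)$, so $\|\nabla_U\Lambda_N\|\le C(\sqrt N+\|U\|)$.
Together these estimates give
\begin{equation}\label{eq:G}
|G(W,U)-G(W',U')|\le C\big(\sqrt N+\|U\|+\|U'\|\big)\big(\|W-W'\|+\|U-U'\|\big).
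\end{equation}
Let $(W',Z')$ be an independent copy of $(W,Z)$, and set $U'=W'A_N+Z'$.
The value of $G(W',U')$ is unchanged when the rows of $(W',Z')$ are permuted.
Empirical measures of i.i.d.\ square-integrable vectors converge in mean square for the quadratic Wasserstein distance.
We may therefore permute these rows so that $\E(\|W-W'\|^2+\|Z-Z'\|^2)=o(N)$.
By \eqref{eq:G} and Cauchy--Schwarz, $\E|G(W,U)-G(W',U')|=o(N)$.
This proves the lemma for regular channels.

For general $p$, use the coupling in \eqref{eq:fano}, and write $\mathbf y,\tilde{\mathbf y},\mathbf x$ for the lists of labels and inputs.
Bayes' rule gives
\[
\Lambda_N-\tilde\Lambda_N=\log\P(\tilde{\mathbf y}\mid\mathbf y,\mathbf x,U)-\log\P(\mathbf y\mid\tilde{\mathbf y},\mathbf x,U).
\]
Both logarithms are nonpositive, so $\E|\Lambda_N-\tilde\Lambda_N|\le H(\tilde{\mathbf y}\mid\mathbf y)+H(\mathbf y\mid\tilde{\mathbf y})\le2M\omega(\eta)$.
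Since $\omega(\eta)\to0$ as $\eta\searrow0$, the general case follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:predict}]
All limits in $N$ are taken along the given subsequence.
Let $M=\aN$, and let $F$ be the limit of $\sF_N(M,\cdot)$.
The convergence is locally uniform by \eqref{eq:gradient}.

\medskip
\noindent\textit{Step 1. Choose $h_N$ so that posterior correlations are weak.}
\medskip

Integrate \eqref{eq:hessian} over $\eps\in(0,N^{-1/2})$.
Since $0\le\tr Q_N\le\tr\rho$, there is $\eps_N$ in this interval such that $h_N=h+\eps_N\Id_K$ satisfies
\begin{equation}\label{eq:thermal}
\E\|C_{h_N}\|^2\le N^{3/2}\tr\rho.
\end{equation}
By \eqref{eq:gradient} and \cite[Thm.~24.5]{Roc}, we have $Q_N(M,h_N)\to q$.
In particular, $q\in\Gamma_\rho$.
Let $\GG$ be the $\sigma$-algebra generated by $(\DD_M,U_{h_N})$, and set $\hat W=\E[W\mid\GG]$.

\medskip
\noindent\textit{Step 2. Show that $\hat W^\sT\hat W/N\to q$ in $L^1$.}
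\medskip

Fix $v\in\R^K$ and $\delta>0$, and consider an additional observation $U'=\sqrt\delta\,Wv+Z'$ with fresh noise.
Let $\iota$ be the mutual information between $W$ and $U'$ computed under the conditional law given $\GG$, and let $T=\tr\Cov(Wv\mid\GG)$.
These are $\GG$-measurable random variables.
Because Gaussian laws maximize entropy at a given covariance,
\[
\iota\le\tfrac12\log\det\big(\Id_N+\delta\Cov(Wv\mid\GG)\big)\le\delta T/2.
\]
Let $\Lambda_N'$ and $\Lambda_N$ be the variables of Lemma~\ref{lem:concentration} for the side information $(U_{h_N},U')$ and $U_{h_N}$, respectively.
Their difference is minus the logarithm of the conditional density of $U'$ given $\GG$.
Hence $\E[\Lambda_N'-\Lambda_N\mid\GG]=\iota+\frac N2\log(2\pi e)$, and the lemma implies $\E|\iota-\E\iota|=o(N)$.
Moreover, \eqref{eq:chain} gives $\E\iota=N[\sF_N(M,h_N+\delta vv^\sT)-\sF_N(M,h_N)]$.
It follows that
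\[
\lim_{N\to\infty}\frac1N\E\Big|\frac{\delta T}2-\iota\Big|=\frac\delta2v^\sT(\rho-q)v-\big[F(h+\delta vv^\sT)-F(h)\big].
\]
The right-hand side is $o(\delta)$ because $F$ is differentiable at $h$.
Since $T$ does not depend on $\delta$, we conclude that $\E|T-\E T|=o(N)$.
Thus $T/N\to v^\sT(\rho-q)v$ in $L^1$.
On the other hand, $T+\|\hat Wv\|^2=\E[\|Wv\|^2\mid\GG]$, and $\|Wv\|^2/N\to v^\sT\rho v$ in $L^1$.
Therefore $\|\hat Wv\|^2/N\to v^\sT qv$ in $L^1$, and polarization finishes this step.

\medskip
\noindent\textit{Step 3. Identify the predictive distribution.}
\medskip

Let $W^1,W^2$ be conditionally independent samples from the law of $W$ given $\GG$, and set $E^\ell=W^\ell-\hat W$.
Given $\GG$, each entry of $(E^1)^\sT E^2$ has second moment at most $\|C_{h_N}\|^2$.
Each entry of $\hat W^\sT E^\ell$ has conditional second moment at most $\|\hat W\|^2\|C_{h_N}\|$.
By \eqref{eq:thermal}, these matrices are $o(N)$ in probability.
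Also $(W^\ell)^\sT W^\ell/N\to\rho$, since $W^\ell$ has the same law as $W$.
In view of Step~2, the Gram matrix of $N^{-1/2}(\hat W,E^1,E^2)$ converges in probability to the block diagonal matrix with blocks $q$, $\rho-q$, $\rho-q$.

The input $x=x_{M+1}$ is standard Gaussian and independent of all these variables.
Hence
\[
(V_N,S_N^1,S_N^2)\coloneqq N^{-1/2}\big(\hat W^\sT x,(W^1)^\sT x,(W^2)^\sT x\big)
\]
converges in distribution to $(V,V+V',V+V'')$, where $V''$ is an independent copy of $V'$.
Let $\tilde p$ be as in \eqref{eq:approx}, and define $\hat\pi_N(y)=\E[\tilde p(y\mid S_N^1)\mid\GG,x]$.
Conditional independence gives
\[
\E\big(\hat\pi_N(y)-\tilde p_q(y\mid V_N)\big)^2=\E\prod_{\ell=1}^2\big(\tilde p(y\mid S_N^\ell)-\tilde p_q(y\mid V_N)\big).
\]
The integrand on the right is bounded and continuous.
Under the limiting law, its two factors are independent and centered given $V$, so the expectation tends to zero.
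Thus $\hat\pi_N$ converges in distribution to $\tilde\pi(q)$.

Finally, $\pi_N(M,h_N)(y)=\E[p(y\mid S_N^1)\mid\GG,x]$.
So $\E\|\pi_N(M,h_N)-\hat\pi_N\|_1\le\eta$ for large $N$.
Using \eqref{eq:stability} and letting $\eta\searrow0$ completes the proof.
\end{proof}

\section{Joint concavity and the variational formula}\label{sec:formula}
We now prove Theorem~\ref{thm:formula}.
By \eqref{eq:stability}, it is enough to treat regular channels, and we assume in this section that $p$ is regular.
Let $F$ be any subsequential limit as in Lemma~\ref{lem:increment}.
We must show that $F=\sF$.

Let $\Omega$ be the interior of $[0,\infty)\times\Gamma$.
The Lipschitz function $F$ is differentiable almost everywhere in $\Omega$.
At every such point, Lemma~\ref{lem:increment}, Proposition~\ref{prop:predict}, and \eqref{eq:increment} give
\begin{equation}\label{eq:HJ}
\partial_\alpha F=\HH(\rho-2\nabla_hF).
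\end{equation}
We also know that $F(0,\cdot)=\II$ and that $F$ is concave in $h$.

\subsection{Joint concavity}
To obtain concavity in the pair $(\alpha,h)$, we differentiate \eqref{eq:HJ} using Vol'pert's chain rule.
Below, $D_i$ denotes a distributional partial derivative.

\begin{theorem}[{\cite[Thm.~3.96]{AFP}}]\label{thm:volpert}
Let $u\colon\Omega\to\R^n$ have locally bounded variation, and let $f\in C^1(\R^n)$ have bounded gradient.
Then $f\circ u$ has locally bounded variation, and there is a bounded Borel function $\beta\colon\Omega\to\R^n$ such that
\[
D_i(f\circ u)=\sum_{k=1}^n\beta_kD_iu_k\quad\text{as measures, for every coordinate $i$}.
\]
\end{theorem}

On the jump set of $u$, the function $\beta$ is the average of $\nabla f$ along the segment between the two traces.
Elsewhere it is $\nabla f$ evaluated at the approximate limit of $u$.
What matters for us is that $\beta$ does not depend on $i$.

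\begin{lemma}\label{lem:concave}
The function $F$ is concave on $[0,\infty)\times\Gamma$.
\end{lemma}

\begin{proof}
Identify the symmetric matrices with $\R^n$ through an orthonormal basis, and let $u=\nabla_hF$.
By concavity in $h$, the distribution $\nu=D_hu$ is a locally finite measure on $\Omega$ with values in the negative-semidefinite symmetric $n\times n$ matrices.
By the limit of \eqref{eq:fourpoint}, the distribution $D_\alpha\ip\Delta u$ is nonpositive for each $\Delta\in\Gamma$, and is therefore a measure.
Since $\Gamma$ spans $\R^n$, the function $u$ has locally bounded variation.

Equation \eqref{eq:HJ} says that $\partial_\alpha F=f\circ u$ almost everywhere, where $f=\HH(\rho-2\,\cdot\,)$.
By Lemma~\ref{lem:channel}, we may apply Theorem~\ref{thm:volpert}.
As distributional derivatives commute,
\[
D_\alpha u=D_h\partial_\alpha F=\nu\beta,\qquad
D_\alpha\partial_\alpha F=\beta^\sT D_\alpha u=\beta^\sT\nu\beta.
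\]
The second derivative of $F$ in a direction $(t,\Delta)\in\R\times\R^n$ is thus the measure
\[
(\Delta+t\beta)^\sT\nu\,(\Delta+t\beta).
\]
This is nonpositive, because the density of $\nu$ with respect to its total variation is negative-semidefinite almost everywhere.
Hence $F$ is concave on $\Omega$, and by continuity on its closure.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $(\alpha,h)\in\Omega$ be a point of differentiability of $F$, and set $q=\rho-2\nabla_hF(\alpha,h)\in\Gamma_\rho$.
By Lemma~\ref{lem:concave}, the function $F$ lies below its tangent plane at this point.
Using \eqref{eq:HJ}, we get
\[
\II(r)=F(0,r)\le F(\alpha,h)-\alpha\HH(q)+\tfrac12\ip{r-h}{\rho-q}\quad\text{for all $r\in\Gamma$}.
\]
Optimizing over $r$ gives $F(\alpha,h)\ge\PP_\alpha(q)+\frac12\ip h{\rho-q}\ge\sF(\alpha,h)$.
Both $F$ and $\sF$ are Lipschitz, so $F\ge\sF$ everywhere.

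For the other direction, write $Q(r)=Q_N(0,r)=\rho-2\nabla\II(r)$, which is continuous and does not depend on $N$.
Since $\sD_N$ is nonincreasing in $M$, we have $\sF_N(M,h)\le\II(h)+\frac MN\sD_N(0,h)$.
Proposition~\ref{prop:predict} with no samples then yields
\begin{equation}\label{eq:initial}
F(\alpha,h)\le\II(h)+\alpha\HH(Q(h)),
\end{equation}
first for positive-definite $h$ and then for all $h\in\Gamma$ by continuity.
Fix $r\in\Gamma$ and let $r_t=r+t(h-r)$ for $t\in(0,1]$.
By Lemma~\ref{lem:concave}, inequality \eqref{eq:initial}, and concavity of $\II$,
\[
tF(\alpha,h)+(1-t)\II(r)\le F(t\alpha,r_t)\le\II(r)+\tfrac t2\ip{h-r}{\rho-Q(r)}+t\alpha\HH(Q(r_t)).
\]
Subtract $(1-t)\II(r)$, divide by $t$, and let $t\searrow0$ to obtain
\begin{equation}\label{eq:upper}
F(\alpha,h)\le\II(r)+\tfrac12\ip{h-r}{\rho-Q(r)}+\alpha\HH(Q(r)).
\end{equation}

Now take $q\in\Gamma_\rho$ such that $\rho-q$ is positive-definite.
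Since $\II(r)\le\frac12\log\det(\Id_K+r\rho)$, the supremum defining $\JJ(q)$ is attained at some $r\in\Gamma$.
The optimality conditions on the cone $\Gamma$ are $q\preceq Q(r)$ and $\ip r{Q(r)-q}=0$.
Inserting this $r$ into \eqref{eq:upper} and using monotonicity of $\HH$, we arrive at
\[
F(\alpha,h)\le\JJ(q)+\tfrac12\ip h{\rho-q}+\alpha\HH(q).
\]
For arbitrary $q\in\Gamma_\rho$, apply this bound to $tq$ and let $t\nearrow1$, using $\JJ(tq)\le\JJ(q)$ and continuity of $\HH$.
We conclude that $F\le\sF$.
\end{proof}

\section{The specialization transition}\label{sec:spec}
We return to the setting of Section~\ref{sec:results} in order to prove Theorem~\ref{thm:spec}.
For $q=q(a,b)$, define
\[
m_\parallel=\E[y\mid\Pi V],\qquad m=\E[y\mid V],\qquad
\chi_K(a,b)=\E\bigg[\frac{(m-m_\parallel)^2}{1-m_\parallel^2}\bigg].
\]
Because $K\ge3$, both labels have positive probability given $\sum_kS_k$.
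Thus $|m_\parallel|<1$ and $\HH(1,0)>0$.
Bounding relative entropy by the $\chi^2$ divergence gives
\begin{equation}\label{eq:chi}
\HH(a,0)-\HH(a,b)=I(y;V\mid\Pi V)\le\chi_K(a,b).
\end{equation}

\subsection{The gain from a small specialization}

\begin{lemma}\label{lem:chi}
For each $a\in[0,1]$, the ratio $\chi_K(a,b)/b^2$ is nondecreasing in $b\in(0,1]$ and is at most $1$.
\end{lemma}

\begin{proof}
Condition on $\Pi V$, and consider the function $f(s)=\E[y\mid\Pi V,\,(\Id_K-\Pi)S=s]$ on $\bone^\perp$.
It does not depend on $b$.
Let $f=\sum_\ell f_\ell$ be its Hermite decomposition with respect to the standard Gaussian measure on $\bone^\perp$.
Since $f$ is invariant under permutations and $\bone^\perp$ contains no nonzero invariant vector, $f_1=0$.
Therefore
\[
\Var(m\mid\Pi V)=\sum_{\ell\ge2}b^\ell\|f_\ell\|_{L^2}^2.
\]
This proves monotonicity.
At $b=1$, the sum is at most $\Var(y\mid\Pi V)=1-m_\parallel^2$.
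\end{proof}

\subsection{Many hidden units}
Recall \eqref{eq:h_gamma}, and let $\mathsf m_t=\E[\sgn B_1\mid B_t]$.

\begin{lemma}\label{lem:CLT}
Suppose $K\to\infty$ and $(a_K,b_K)\to(a,b)\in[0,1]^2$.
Then
\[
\lim_{K\to\infty}\HH(a_K,b_K)=\sh(\gamma(a,b))\quad\text{and}\quad
\limsup_{K\to\infty}\chi_K(a_K,b_K)\le b^3.
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(a,b)$ and $\gamma_0=\gamma(a,0)$.
We first show that $(m_\parallel,m)$ converges in distribution to $(\mathsf m_{\gamma_0},\mathsf m_\gamma)$.
Let $\zeta,\zeta',\xi_k,\xi_k'$ be independent standard normal variables, and set
\[
L=\sqrt{a_K}\,\zeta+\sqrt{1-a_K}\,\zeta',\qquad T_k=\sqrt{b_K}\,\xi_k+\sqrt{1-b_K}\,\xi_k'.
\]
We can realize the fields as
\[
S=\frac{L}{\sqrt K}\bone+(\Id_K-\Pi)T,\qquad
V=\frac{\sqrt{a_K}\,\zeta}{\sqrt K}\bone+\sqrt{b_K}\,(\Id_K-\Pi)\xi.
\]
Then $m_\parallel=\E[y\mid\zeta]$.
Since $\Pi\xi$ is independent of $(V,S)$, we also have $m=\E[y\mid\zeta,\xi]$.

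The vector $S$ is obtained from the i.i.d.\ standard normal variables $T_k$ by the common shift $K^{-1/2}(L-K^{-1/2}\sum_kT_k)$, which is of order $K^{-1/2}$ in probability.
Put $c=\sqrt{2/\pi}$, so that $\E\sgn(T_1+t)=ct+O(t^3)$.
Asymptotic equicontinuity of the empirical distribution function (Donsker's theorem) gives
\begin{equation}\label{eq:linearize}
\frac1{\sqrt K}\sum_k\sgn S_k=cL+\frac1{\sqrt K}\sum_k\phi(T_k)+o_\P(1),\qquad\phi(t)\coloneqq\sgn t-ct.
\end{equation}
The variable $\phi(T_k)$ is centered with variance $1-c^2$.
Two conditionally independent copies of $T_k$ given $\xi_k$ have correlation $b_K$.
By the arcsine formula for Gaussian signs, $\E[\phi(T_k)\mid\xi_k]$ therefore has variance $c^2(\arcsin b_K-b_K)$.

Write the main term on the right of \eqref{eq:linearize} as $A+R$, where
\[
A_0=c\sqrt{a_K}\,\zeta,\qquad A=A_0+\frac1{\sqrt K}\sum_k\E[\phi(T_k)\mid\xi_k].
\]
All summands have uniformly bounded fourth moments.
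By Lyapunov's central limit theorem, $(A_0,A)$ converges in distribution to $(B_{\gamma_0},B_\gamma)$.
Applying the same theorem conditionally, with the law of large numbers for the conditional variances, shows that the law of $R$ given $(\zeta,\xi)$ converges in probability to $\NN(0,1-\gamma)$.
Likewise, $A-A_0+R$ is independent of $\zeta$ and converges in distribution to $\NN(0,1-\gamma_0)$.
Since $A+R$ is asymptotically standard normal, $\P(y\ne\sgn(A+R))\to0$.
The claimed limit of $(m_\parallel,m)$ follows.
Here we use uniform convergence of distribution functions when $\gamma<1$, and the fact that $R\to0$ in probability when $\gamma=1$.

The limit of $\HH(a_K,b_K)$ is now immediate, since $\HH$ is the mean of a bounded continuous function of $m$.
The integrand defining $\chi_K$ has conditional mean at most $1$ given $\Pi V$.
So the event $\{|m_\parallel|>1-\delta\}$ contributes at most its probability.
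As $\gamma_0\le2/\pi$, this probability vanishes when $K\to\infty$ and then $\delta\searrow0$.
A continuous cutoff therefore gives
\[
\limsup_{K\to\infty}\chi_K(a_K,b_K)\le\E\bigg[\frac{\Var(\mathsf m_\gamma\mid B_{\gamma_0})}{\Var(\sgn B_1\mid B_{\gamma_0})}\bigg]
\le\frac{\gamma-\gamma_0}{1-\gamma_0}\le\frac{\arcsin b-b}{\pi/2-1}\le b^3.
\]
The second inequality follows from a Hermite expansion, because $(\gamma-\gamma_0)/(1-\gamma_0)$ is the squared correlation of $B_\gamma$ and $B_1$ given $B_{\gamma_0}$.
The last holds because the power series of $\arcsin$ has nonnegative coefficients.
\end{proof}

\subsection{Location and order of the transition}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
By Theorem~\ref{thm:main}\ref{main_a}, the function $\alpha\mapsto b_\alpha$ is nondecreasing and right-continuous.
Define $\spec(K)=\inf\{\alpha:b_\alpha>0\}$.
Since $j(b)\ge b^2/4$, inequality \eqref{eq:chi} gives
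\begin{equation}\label{eq:compare}
\PP_\alpha(a,b)-\PP_\alpha(a,0)\ge\frac{K-1}4b^2-\alpha\chi_K(a,b),\qquad a<1.
\end{equation}
By Lemma~\ref{lem:chi}, this is positive when $b>0$ and $\alpha<(K-1)/4$.
Hence $\spec(K)\ge(K-1)/4$.
On the other hand,
\begin{equation}\label{eq:unspecialized}
\PP_\alpha(a,0)\ge\alpha\HH(1,0)\quad\text{for every $a$}.
\end{equation}
Since $\HH(1,1)=0<\HH(1,0)$, there is $t<1$ with $\HH(t,t)<\HH(1,0)$.
For large $\alpha$ we then have $\PP_\alpha(t,t)<\alpha\HH(1,0)$, so $\spec(K)<\infty$.

Next we exclude small positive values of $b_\alpha$.
The constant $\theta_\star$ is finite, because $\sh(\gamma(1,b))\to0$ as $b\nearrow1$.
Set $\Theta=\theta_\star+1$ and $b_0=1/(16\Theta)$.
By Lemma~\ref{lem:CLT} and compactness, $\sup_a\chi_K(a,b_0)\le2b_0^3$ for large $K$.
Lemma~\ref{lem:chi} then gives $\chi_K(a,b)\le2b_0b^2$ for all $a$ and all $b\le b_0$.
If $\alpha\le\Theta K$ and $0<b\le b_0$, the right-hand side of \eqref{eq:compare} is at least $b^2(\frac{K-1}4-\frac K8)>0$.
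Thus for large $K$,
\begin{equation}\label{eq:gap}
b_\alpha\notin(0,b_0]\quad\text{whenever $\alpha\le\Theta K$}.
\end{equation}

Let $\theta>\theta_\star$.
By the definition of $\theta_\star$ and continuity of $\sh$, there are $a,b<1$ such that $j(b)+\theta\sh(\gamma(a,b))<\theta\sh(2/\pi)$.
Lemma~\ref{lem:CLT} identifies the left-hand side as the limit of $\PP_{\theta K}(a,b)/K$, and the right-hand side as the limit of $\theta\HH(1,0)$.
By \eqref{eq:unspecialized}, we have $\spec(K)\le\theta K$ for large $K$.

Now let $0<\theta<\theta_\star$, and suppose $b_{\theta K}>0$ for infinitely many $K$.
Along a subsequence of these, $(a_{\theta K},b_{\theta K})$ converges to some $(a,b)$, with $b\ge b_0$ by \eqref{eq:gap}.
For any fixed $a'<1$, minimality gives $\PP_{\theta K}(a_{\theta K},b_{\theta K})\le\PP_{\theta K}(a',0)$.
Discard the nonnegative term $j(a_{\theta K})$, divide by $K$, and let $K\to\infty$ and then $a'\nearrow1$.
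Since $\sh$ is nonincreasing, we obtain
\[
j(b)+\theta\sh(\gamma(1,b))\le j(b)+\theta\sh(\gamma(a,b))\le\theta\sh(2/\pi).
\]
This forces $b<1$ and $\theta\ge\theta_\star$, a contradiction.
Hence $\spec(K)\ge\theta K$ for large $K$, and \eqref{eq:theta} is proved.

In particular, $\spec(K)<\Theta K$ for large $K$.
By \eqref{eq:gap} and right-continuity, $b_\alpha\ge b_0$ at $\alpha=\spec(K)$, whereas $b_\alpha=0$ for all smaller $\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{AMB} B. Aubin, A. Maillard, J. Barbier, F. Krzakala, N. Macris, and L. Zdeborov\'a. The committee machine: computational to statistical gaps in learning a two-layers neural network. arXiv:1806.05451.

\bibitem{Bar21} J. Barbier. Overlap matrix concentration in optimal Bayesian inference. \emph{Inf. Inference} 10 (2021).

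\bibitem{BKR} J. Barbier, J. Ko, and A. A. Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189.

\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{Proc. Natl. Acad. Sci. USA} 116 (2019).

\bibitem{BR20} J. Barbier and G. Reeves. Information-theoretic limits of a multiview low-rank symmetric spiked matrix model. arXiv:2005.08017.

\bibitem{BS} E. Bates and Y. Sohn. Parisi formula for balanced Potts spin glass. arXiv preprint, 2023.

\bibitem{CMX} H.-B. Chen, J.-C. Mourrat, and J. Xia. Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue} 5 (2022).

\bibitem{CX} H.-B. Chen and J. Xia. Free energy of multi-layer generalized linear models. \emph{Comm. Math. Phys.} 400 (2023).

\bibitem{EV01} A. Engel and C. Van den Broeck. \emph{Statistical Mechanics of Learning}. Cambridge University Press, 2001.

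\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51 (2005).

\bibitem{LKZ17} T. Lesieur, F. Krzakala, and L. Zdeborov\'a. Constrained low-rank matrix estimation: phase transitions, approximate message passing and applications. \emph{J. Stat. Mech. Theory Exp.} (2017).

\bibitem{MR} R. H. Morsi and A. A. Rahman. Equivalence of fixed-rank and rank-one even-order symmetric tensor factorization. arXiv:2609.06971.

\bibitem{Mou20} J.-C. Mourrat. Hamilton--Jacobi equations for finite-rank matrix inference. \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{Pan18} D. Panchenko. Free energy in the Potts spin glass. \emph{Ann. Probab.} 46 (2018).

\bibitem{PP} M. Payar\'o and D. P. Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. \emph{IEEE Trans. Inform. Theory} 55 (2009).

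\bibitem{RMV} G. Reeves, V. Mayya, and A. Volfovsky. The geometry of community detection via the MMSE matrix. arXiv:1907.02496.

\bibitem{RP} G. Reeves and H. D. Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. \emph{IEEE Trans. Inform. Theory} 65 (2019).

\bibitem{RPD} G. Reeves, H. D. Pfister, and A. Dytso. Mutual information as a function of matrix SNR for linear Gaussian channels. In \emph{Proc. IEEE Int. Symp. Inform. Theory} (2018).

\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Sch93} H. Schwarze. Learning a rule in a multilayer neural network. \emph{J. Phys. A} 26 (1993).

\bibitem{SH93} H. Schwarze and J. Hertz. Generalization in fully connected committee machines. \emph{Europhys. Lett.} 21 (1993).

\bibitem{Top} D. M. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26 (1978).

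\bibitem{YWF} K. Y. Yang, T. L. H. Wee, and Z. Fan. Asymptotic mutual information in quadratic estimation problems over compact groups. arXiv:2404.10169.

\end{thebibliography}

\end{document}
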